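\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\len}{lh}
\DeclareMathOperator{\Suc}{Suc}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\pos}{pos}
\newcommand{\nor}{\mathbf{nor}}
\newcommand{\Qs}{\mathbb{Q}^*(K,\Sigma)}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title{On arbitrarily slow minimal reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
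Settling Harrington's question on slow minimal reals for all rates of growth, we show that there is a proper forcing notion whose generic extension is minimal and contains, for every sequence $\langle n^*_i \mid i<\omega\rangle$ tending to infinity, a real in $\prod_{i<\omega}n^*_i$ which is eventually different from all old reals. To prove this we remove both minimality conditions from a theorem of Golshani and Shelah on tree creature forcing, using the Borsuk--Ulam theorem. The same method gives diagonally noncomputable functions of minimal Turing degree below every order function, which answers a question of Khan and Miller.
\end{abstract}

\maketitle

\section{Introduction}

Creature forcing, due to Shelah, is a way of building forcing notions out of small pieces, each of which carries a norm measuring how much freedom it leaves to the generic real. The standard reference is \cite{RS}. Here we are concerned with the minimality of such forcing notions when the pieces are very small.

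A real $\eta\notin V$ is \emph{minimal} over $V$ if $\eta\in V[z]$ for every real $z\in V[\eta]\setminus V$. An extension of $V$ is \emph{minimal} if no transitive model of ZFC lies strictly between it and $V$. Minimal reals are added by Sacks forcing \cite{Sacks}, rational perfect set forcing \cite{Miller}, Laver forcing \cite{Groszek} and splitting forcing \cite{Schilhan}, among others. Harrington asked (see \cite{GS}) whether a proper forcing can add a minimal real in $\prod_{i<\omega}n^*_i$ which is eventually different from the old reals, when the $n^*_i$ grow slowly. Golshani and Shelah \cite{GS} proved that a tree creature forcing adds a minimal real provided that it satisfies a \emph{local} and a \emph{global minimality condition}. They verified these conditions in an example with $n^*_i=i^{h(i)}$, where $h$ is non-decreasing and unbounded. Thus their sequences grow faster than every polynomial.

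There is a parallel problem for Turing degrees. Kumabe and Lewis \cite{KL} constructed a diagonally noncomputable (DNC) function of minimal degree. Khan and Miller \cite{KM} did so relative to any oracle, and asked whether such a function can be found below a prescribed order function, however slow. Liu lowered the known bound in \cite{Liu19}, and recently brought it down to any linear function $\varepsilon n$ \cite{Liu26}. The general case is left open in \cite[Question 1.4]{Liu26}.

In this paper we show that no growth condition is needed in either problem.
\begin{enumerate}
\item[(A)] The main theorem of \cite{GS} holds with both minimality conditions deleted. Moreover, the generic real can be recovered from every new set of ordinals (Theorem \ref{main}).
\item[(B)] Harrington's question has a positive answer exactly when $\lim_i n^*_i=\infty$. A single proper $\omega^\omega$-bounding forcing, whose extension is minimal, works for all such sequences at once (Theorem \ref{all} and Corollary \ref{exact}).
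\item[(C)] For every oracle $X$, a single minimal Turing degree contains functions which are DNC relative to $X$ below all order functions (Theorem \ref{turing}).
\end{enumerate}

We keep the strategy of \cite{GS}, which also appears in \cite[Lemma 2.11]{Liu26}. Given a name, one partitions its possible values into two parts, so that either part can be forced above every node of a given level of the tree. In those papers the partition is chosen at random, and the estimates depend on the number of nodes on the level. We obtain it from the Borsuk--Ulam theorem, at a cost in norm which is an absolute constant. The topological argument is modelled on the proofs of the Hobby--Rice and necklace splitting theorems \cite{HR,AW} and on B\'ar\'any's proof of Kneser's conjecture \cite{Barany}.

Section \ref{prelim} contains the background on tree creatures. In Section \ref{minimality} we deduce (A) from a partition lemma, which is proved in Section \ref{partition}. Sections \ref{example} and \ref{degrees} contain the proofs of (B) and (C). All the facts about creatures that we use are proved below, so no previous knowledge of the subject is required.

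\section{Tree creatures and fusion}\label{prelim}

In this section we fix notation, mostly that of \cite{GS}, and prove some facts about fusion. These are standard in substance (see \cite{RS}), but we need to keep track of the norms. We write $\unlhd$ for the initial segment relation and $\lhd$ for its strict version.

\begin{definition}
\begin{enumerate}
\item[(a)] A \emph{tree} is a set $T\subseteq\omega^{<\omega}$ which has a $\unlhd$-least element $\rt(T)$ and is closed under initial segments of length at least $\len(\rt(T))$.
\item[(b)] $\Suc_T(\nu)$ is the set of one-step extensions of $\nu$ in $T$, and $T^{[\nu]}=\{\rho\in T:\nu\unlhd\rho\}$. The sets of maximal nodes and of infinite branches of $T$ are $\max(T)$ and $\Lim(T)\subseteq\omega^\omega$.
\item[(c)] A \emph{front} of $T$ is a set of pairwise incomparable nodes which meets every maximal chain of $T$.
\end{enumerate}
\end{definition}

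All our trees are finitely branching, so their fronts are finite by K\"onig's lemma.

\begin{definition}
\begin{enumerate}
\item[(a)] A (finitary) \emph{tree creature} $\cc$ consists of a basis $\nu\in\omega^{<\omega}$, a finite non-empty set $\pos(\cc)$ of one-step extensions of $\nu$, a real number $\nor[\cc]\geq0$, and possibly further data.
\item[(b)] A \emph{tree-creating pair} $(K,\Sigma)$ consists of a set $K$ of tree creatures and a function $\Sigma:K\to\mathcal P(K)$ with $\cc\in\Sigma(\cc)$, such that each $\dd\in\Sigma(\cc)$ has the same basis as $\cc$ and satisfies $\pos(\dd)\subseteq\pos(\cc)$ and $\Sigma(\dd)\subseteq\Sigma(\cc)$.
\item[(c)] The pair is \emph{$2$-big} if, whenever $\cc\in K$, $\nor[\cc]\geq1$ and $\pos(\cc)=u_0\cup u_1$, there are $\dd\in\Sigma(\cc)$ and $l<2$ with $\nor[\dd]\geq\nor[\cc]-1$ and $\pos(\dd)\subseteq u_l$.
\end{enumerate}
\end{definition}

\begin{definition}
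The forcing notion $\Qs$ consists of all $p=\langle\cc^p_\nu:\nu\in T^p\rangle$ such that:
\begin{enumerate}
\item $T^p$ is a tree, and each $\cc^p_\nu\in K$ has basis $\nu$ and $\pos(\cc^p_\nu)=\Suc_{T^p}(\nu)$;
\item $\lim_n\nor[\cc^p_{x\restriction n}]=\infty$ for every $x\in\Lim(T^p)$.
\end{enumerate}
We put $q\leq p$ ($q$ is stronger) if $T^q\subseteq T^p$ and $\cc^q_\nu\in\Sigma(\cc^p_\nu)$ for all $\nu\in T^q$. The generic real is $\eta=\bigcup\{\rt(T^p):p\in G\}$.
\end{definition}

This is the forcing of \cite[Section 3]{GS}, where likewise all the creatures involved are finitary and $2$-big. For the rest of this section we fix a $2$-big pair $(K,\Sigma)$.

The restriction of $p$ to $(T^p)^{[\nu]}$ is denoted by $p^{[\nu]}$ and called a \emph{cone} of $p$. The cones at the nodes of a front are predense below $p$. Let
\[
\nor_m(p)=\inf\{\nor[\cc^p_\nu]:\nu\in T^p,\ \len(\nu)\geq m\},\qquad \nor(p)=\nor_0(p).
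\]
For every $k$, every condition has a cone $r$ with $\nor(r)\geq k$, since otherwise we could build a branch carrying infinitely many norms below $k$.

An extension of $p$ is \emph{pure} if it has the same root as $p$. For $m\geq\len(\rt(T^p))$, we write $q\leq^m p$ if $q$ is a pure extension of $p$ and $\cc^q_\nu=\cc^p_\nu$ whenever $\nu\in T^q$ and $\len(\nu)<m$. If every cone $p^{[\nu]}$ with $\len(\nu)=m$ is replaced by a pure extension, the result is a condition $q\leq^m p$.

\begin{lemma}\label{pure}
Let $k\geq0$ and $p\in\Qs$.
\begin{enumerate}
\item[(a)] Suppose that $\nor(p)\geq k+1$, and that $D$ is dense below $p$ and closed under taking cones. Then there are a pure $q\leq p$ with $\nor(q)\geq k$ and a front $J$ of $T^q$ such that $q^{[\nu]}\in D$ for all $\nu\in J$.
\item[(b)] If $\nor(p)\geq k+2$, then every sentence of the forcing language is decided by some pure $q\leq p$ with $\nor(q)\geq k$.
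\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B$ be the set of $\nu\in T^p$ such that the conclusion holds for $p^{[\nu]}$, and suppose that $\rt(T^p)\notin B$. For $\nu\in T^p\setminus B$, bigness gives $\dd_\nu\in\Sigma(\cc^p_\nu)$ with $\nor[\dd_\nu]\geq\nor[\cc^p_\nu]-1$ such that $\pos(\dd_\nu)$ is contained in $B$ or disjoint from $B$. In the first case, $\dd_\nu$ followed by witnesses for the members of $\pos(\dd_\nu)$ would show that $\nu\in B$. So the second case holds. Following the creatures $\dd_\nu$ from the root, we obtain a condition $p'\leq p$ with $T^{p'}\cap B=\emptyset$. Take $r\leq p'$ in $D$ and $\nu\in T^r$ with $\nor(r^{[\nu]})\geq k$. Then $r^{[\nu]}$ and the front $\{\nu\}$ witness $\nu\in B$, a contradiction.

(b) By (a), there are a pure $q'\leq p$ with $\nor(q')\geq k+1$ and a front $J$ of $T^{q'}$ whose cones decide the sentence. Colour each node of $J$ by its decision. Working downwards, choose for each $\nu$ strictly below $J$ a creature in $\Sigma(\cc^{q'}_\nu)$ of norm at least $k$ whose possibilities all have the same colour, and give $\nu$ that colour. Let $q$ follow these creatures from the root up to $J$, and agree with $q'$ from $J$ on.
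\end{proof}

\begin{lemma}\label{fusion}
Let $p\in\Qs$ and let $D_t$, $t<\omega$, be open sets of conditions. Suppose that whenever $p'\leq p$, $k\geq0$, $m\geq\max\{t,\len(\rt(T^{p'}))\}$ and $\nor_m(p')\geq k+3$, there is $q\leq^m p'$ in $D_t$ with $\nor_m(q)\geq k$. Then some extension of $p$ belongs to every $D_t$.
\end{lemma}

\begin{proof}
We choose conditions $p_t$ and an increasing sequence of numbers $m_t$ with $\nor_{m_t}(p_t)\geq t+4$. Let $p_0$ be a cone of $p$ with $\nor(p_0)\geq4$, and let $m_0$ be the length of its root. Given $p_t$ and $m_t$, take $q_t\leq^{m_t}p_t$ in $D_t$ with $\nor_{m_t}(q_t)\geq t+1$. Apply Lemma \ref{pure}(a), with $D=\{r:\nor(r)\geq t+5\}$, to each cone of $q_t$ at level $m_t$. This gives $p_{t+1}\leq^{m_t}q_t$ with $\nor_{m_t}(p_{t+1})\geq t$. If $m_{t+1}>m_t$ lies above the finitely many fronts obtained, then $\nor_{m_{t+1}}(p_{t+1})\geq t+5$.

Let $q$ agree with $p_t$ below level $m_t$, for every $t$. Its creatures at the levels in $[m_t,m_{t+1})$ have norm at least $t$. So $q$ is a condition, and it extends every $q_t$.
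\end{proof}

\begin{corollary}\label{proper}
$\Qs$ is proper and $\omega^\omega$-bounding.
\end{corollary}

\begin{proof}
Let $N\prec H(\chi)$ be countable, with $\chi$ large and $p,K,\Sigma\in N$, and let $A_t$, $t<\omega$, list the maximal antichains in $N$. Let $D_t$ be the set of conditions below which some finite subset of $A_t$ is predense. Lemma \ref{pure}(a), applied to the cones at level $m$, verifies the hypothesis of Lemma \ref{fusion}. Each step of that proof can be carried out in $N$, so the finite subset of $A_t$ attached to $q_t$ may be taken inside $N$. Thus below the resulting $q\leq p$ each $A_t$ has a finite predense subset contained in $N$. Both assertions follow.
\end{proof}

\section{Minimality with big creatures}\label{minimality}

In this section we prove that bigness alone implies minimality. We use the following partition lemma, whose proof is given in Section \ref{partition}. Its point is that the hypotheses do not involve the size of $I$.

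\begin{lemma}\label{split}
Let $Z$ be a non-empty compact space and let $I$ be a finite non-empty set. For each $j\in I$, let $\LL_j$ and $\MM_j$ be families of clopen subsets of $Z$ such that:
\begin{enumerate}
\item[$(\alpha)$] $\MM_j$ is closed under clopen supersets;
\item[$(\beta)$] every finite subset of $Z$ is disjoint from some member of $\LL_j$;
\item[$(\gamma)$] if $L\in\LL_j$ and $U$ is clopen, then $L\cap U\in\MM_j$ or $L\setminus U\in\MM_j$.
\end{enumerate}
Then there is a clopen set $U$ such that $U$ and $Z\setminus U$ both belong to every $\MM_j$.
\end{lemma}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $(K,\Sigma)$ be a $2$-big tree-creating pair, let $G\subseteq\Qs$ be generic over $V$, and let $\eta$ be the generic real. Then $\eta\in V[A]$ for every set of ordinals $A\in V[G]\setminus V$. In particular, if $\eta\notin V$, then $\eta$ is a minimal real and $V[\eta]$ is a minimal extension of $V$.
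\end{theorem}

\begin{proof}
Suppose that $\lambda$ is an ordinal and $p\Vdash\dot z\in2^\lambda\setminus V$. It suffices to find $q\leq p$ which forces $\dot\eta\in V[\dot z]$. We work in $V$ with the compact space $Z=2^\lambda$. A clopen set $U\subseteq Z$ depends on finitely many coordinates, so the statement $\dot z\in U$ has an evident meaning in the extension.

\begin{claim}\label{avoid}
Suppose that $p'\leq p$, $k\geq 0$, $\nor(p')\geq k+1$ and $E\subseteq Z$ is finite. Then there are a clopen set $L$ disjoint from $E$ and a pure $q\leq p'$ such that $\nor(q)\geq k$ and $q\Vdash\dot z\in L$.
\end{claim}

\begin{proof}
Since $p$ forces $\dot z\notin E$, the conditions which force $\dot z$ into some clopen set disjoint from $E$ form an open set which is dense below $p$. Apply Lemma \ref{pure}(a), and let $L$ be the union of the clopen sets attached to the finitely many nodes of the front.
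\end{proof}

\begin{claim}\label{bit}
Suppose that $p'\leq p$, $\rho\in\omega^{<\omega}$, $k\geq0$, $m\geq\max\{\len(\rho),\len(\rt(T^{p'}))\}$ and $\nor_m(p')\geq k+3$. Then there are a clopen set $U$ and $q\leq^m p'$ such that $\nor_m(q)\geq k$ and
\[
q\Vdash\text{``}\rho\lhd\dot\eta\iff\dot z\in U\text{''}.
\]
\end{claim}

\begin{proof}
Let $I=T^{p'}\cap\omega^m$. For $\nu\in I$, let $\LL_\nu$ be the family of clopen sets $L$ such that some pure $r\leq(p')^{[\nu]}$ with $\nor(r)\geq k+2$ forces $\dot z\in L$. Define $\MM_\nu$ in the same way, with $k$ in place of $k+2$. Clause $(\alpha)$ of Lemma \ref{split} is clear, $(\beta)$ is Claim \ref{avoid}, and $(\gamma)$ follows from Lemma \ref{pure}(b). Let $U$ be given by Lemma \ref{split}.

For $\nu\in I$, choose a pure $r_\nu\leq(p')^{[\nu]}$ with $\nor(r_\nu)\geq k$ which forces $\dot z\in U$ if $\rho\unlhd\nu$, and forces $\dot z\notin U$ otherwise. Let $q$ be obtained from $p'$ by replacing each $(p')^{[\nu]}$ with $r_\nu$.
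\end{proof}

To finish, enumerate $\omega^{<\omega}$ as $\langle\rho_t:t<\omega\rangle$ with $\len(\rho_t)\leq t$. Let $D_t$ be the set of conditions which, for some clopen $U$, force ``$\rho_t\lhd\dot\eta\iff\dot z\in U$''. By Claim \ref{bit} and Lemma \ref{fusion}, some $q\leq p$ belongs to every $D_t$. Choose witnesses $\langle U_t:t<\omega\rangle$ in $V$. Then
\[
q\Vdash\dot\eta=\bigcup\{\rho_t:\dot z\in U_t\},
\]
and so $q\Vdash\dot\eta\in V[\dot z]$. The last sentence of the theorem follows because a transitive model of ZFC is determined by its sets of ordinals.
\end{proof}

\begin{remark}
Bigness cannot be dropped. Take one creature for each $\nu\in2^{<\omega}$, with possibilities $\nu^\frown0$ and $\nu^\frown1$ and with norm $\len(\nu)$. Then $\Qs$ is Cohen forcing.
\end{remark}

\section{Partitions from the Borsuk--Ulam theorem}\label{partition}

In this section we prove Lemma \ref{split}. Let $\mathbb S^N$ be the unit sphere of $\mathbb R^{N+1}$. The Borsuk--Ulam theorem (see \cite[Theorem 2.1.1]{Matousek}) states that for every continuous $g:\mathbb S^N\to\mathbb R^N$ there is $x$ with $g(x)=g(-x)$.

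\begin{proof}[Proof of Lemma \ref{split}]
Let $N=|I|$. By $(\beta)$, for each $j$ the open sets $(Z\setminus L)^N$, $L\in\LL_j$, cover the compact space $Z^N$. Hence there is a finite family $\LL'_j\subseteq\LL_j$ such that every set of at most $N$ points misses some member of $\LL'_j$. Let $Z_1,\dots,Z_n$ be the atoms of the finite algebra of subsets of $Z$ generated by $\bigcup_{j\in I}\LL'_j$.

For $x=(x_0,\dots,x_N)\in\mathbb S^N$, put
\[
f_x(s)=\sum_{l\leq N}x_ls^l,\qquad U(x)=\bigcup\{Z_i:1\leq i\leq n,\ f_x(i)>0\}.
\]
The clopen sets $U(x)$ and $U(-x)$ are disjoint. Let $O_j=\{x\in\mathbb S^N:U(x)\in\MM_j\}$. This set is open by $(\alpha)$, since $U(x')\supseteq U(x)$ for all $x'$ sufficiently close to $x$.

\begin{claim}\label{cover}
For all $j\in I$ and $x\in\mathbb S^N$, at least one of $x$ and $-x$ lies in $O_j$.
\end{claim}

\begin{proof}
The polynomial $f_x$ is non-zero, so it has at most $N$ roots. Pick a point from each $Z_i$ with $f_x(i)=0$, and take $L\in\LL'_j$ which misses these points. As $L$ is a union of atoms, it misses each such $Z_i$ entirely. Thus $L\setminus U(x)\subseteq U(-x)$. Now $(\gamma)$ and $(\alpha)$ give $U(x)\in\MM_j$ or $U(-x)\in\MM_j$.
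\end{proof}

Let $g_j(x)$ be the distance from $x$ to $\mathbb S^N\setminus O_j$, with $g_j\equiv1$ if this set is empty. Then $g_j$ is continuous, and it is positive exactly on $O_j$. By the Borsuk--Ulam theorem there is $x$ such that $g_j(x)=g_j(-x)$ for all $j\in I$. By Claim \ref{cover}, each of these common values is positive. So $U(x)$ and $U(-x)$ belong to every $\MM_j$, and $U=U(x)$ is as required.
\end{proof}

\section{A forcing notion which works for all sequences}\label{example}

In this section we apply Theorem \ref{main} to Harrington's question. Let $\B$ be the set of finitely branching trees $T$ without maximal nodes such that
\[
\lim_n|\Suc_T(x\restriction n)|=\infty\quad\text{for every }x\in\Lim(T),
\]
ordered by inclusion. Then $\B$ is $\Qs$ for the following $2$-big pair. A creature is a pair $(\nu,u)$, where $u$ is a finite non-empty set of one-step extensions of $\nu$. Its norm is $\log_2|u|$, and $\Sigma(\nu,u)=\{(\nu,u'):\emptyset\neq u'\subseteq u\}$. We order each such $u$ by last entries, and count positions in it from $0$.

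\begin{theorem}\label{all}
The forcing notion $\B$ is proper and $\omega^\omega$-bounding. If $G\subseteq\B$ is generic over $V$, then:
\begin{enumerate}
\item[(a)] for every sequence $\langle n^*_i\mid i<\omega\rangle\in V[G]$ of positive integers tending to infinity, $V[G]$ contains a real $\eta^*\in\prod_{i<\omega}n^*_i$ which is eventually different from every member of $\omega^\omega\cap V$;
\item[(b)] $V[G]$ is a minimal extension of $V$. In particular, every $\eta^*$ as in {\rm(a)} is a minimal real, and $V[\eta^*]=V[G]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{proper}.

(a) Suppose first that the sequence belongs to $V$, and let $T\in\B$. Define $S\subseteq T$ by starting at $\rt(T)$ and keeping, at a node $\nu$ of length $i$, only the first $\min\{n^*_i,|\Suc_T(\nu)|\}$ successors. Then $S\in\B$. For $x\in\Lim(S)$, let $F(x)(i)$ be the position of $x\restriction(i+1)$ in $\Suc_S(x\restriction i)$ if $i\geq\len(\rt(S))$, and let $F(x)(i)=0$ otherwise. Thus $F(x)\in\prod_{i<\omega}n^*_i$.

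Let $y\in\omega^\omega\cap V$ and $S'\leq S$. Passing to a cone, we may assume that every node of $S'$ has at least two successors. At each node $\nu$ of $S'$, delete the successor, if there is one, whose position in $\Suc_S(\nu)$ is $y(\len(\nu))$. What remains is a condition, and it forces $F(\dot\eta)(i)\neq y(i)$ for all $i\geq\len(\rt(S'))$. Hence $S$ forces that $F(\dot\eta)$ is eventually different from all old reals. Since $T$ was arbitrary, this proves (a) for sequences in $V$.

For a sequence in $V[G]$, the bounding property gives an increasing function $d\in V$ with $d(0)=0$ such that $n^*_i>j$ whenever $i\geq d(j)$. Put $n'_i=j+1$ for $d(j)\leq i<d(j+1)$. Then $n'_i\leq n^*_i$, and the previous case applies to $\langle n'_i\mid i<\omega\rangle$.

(b) By (a), $V[G]\neq V$. By Theorem \ref{main} it suffices to show that $V[G]=V[\eta]$, and for this we check that $G=\{T\in\B:\eta\in\Lim(T)\}$. One inclusion is clear. Conversely, if $\eta\in\Lim(T)$, this is forced by some $S\in G$ whose root is at least as long as that of $T$. For each $\nu\in S$, the condition $S^{[\nu]}$ forces $\nu\lhd\dot\eta$, so $\nu\in T$. Therefore $S\subseteq T$ and $T\in G$.
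\end{proof}

\begin{corollary}\label{exact}
For a sequence $\langle n^*_i\mid i<\omega\rangle$ of positive integers, the following are equivalent:
\begin{enumerate}
\item[(a)] $\lim_i n^*_i=\infty$;
\item[(b)] some proper forcing adds a minimal real in $\prod_{i<\omega}n^*_i$ which is eventually different from all old members of this product;
\item[(c)] some forcing adds a real in $\prod_{i<\omega}n^*_i$ which is eventually different from all old members of this product.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{all} shows that (a) implies (b), and (b) trivially implies (c). If (a) fails, then any $x\in\prod_{i<\omega}n^*_i$ takes some value $a$ infinitely often. So $x$ agrees infinitely often with the old real $i\mapsto\min\{a,n^*_i-1\}$.
\end{proof}

\section{Slow minimal Turing degrees}\label{degrees}

In this section we prove an effective version of Theorem \ref{all}. An \emph{order function} is a computable, non-decreasing and unbounded $h:\omega\to\omega\setminus\{0,1\}$. A function $f\in\omega^\omega$ is \emph{DNC relative to $X$} if $f(e)\neq\varphi^X_e(e)$ whenever the right side is defined.

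\begin{theorem}\label{turing}
For every oracle $X$ there is a minimal Turing degree which contains, for every order function $h$, a function $f\in\prod_{e<\omega}h(e)$ that is DNC relative to $X$.
\end{theorem}

The framework of the proof comes from \cite{KL,KM,Liu26}. It consists of partial computable trees with non-effective subtrees, a division into three cases, and delayed splitting. The new step is Claim \ref{colours}.

\begin{definition}
A \emph{frame} is a partial computable function $\Phi$ which assigns to $\nu\in\omega^{<\omega}$ (the canonical index of) a finite set of one-step extensions of $\nu$. A tree $T\in\B$ is \emph{effective} if there are a frame $\Phi$ and $k<\omega$ such that for every $\nu\in T$:
\begin{enumerate}
\item $\Phi(\nu)$ is defined, $\Suc_T(\nu)\subseteq\Phi(\nu)$ and $|\Phi(\nu)\setminus T|\leq k$;
\item $|\Phi(\nu)|\leq|\Phi(\rho)|$ for all $\rho\in T^{[\nu]}$.
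\end{enumerate}
\end{definition}

There is no restriction on the complexity of $T$ itself. In the next three lemmas, $T$ is effective via $\Phi$ and $k$, and $w(\nu)=|\Phi(\nu)|$. An inequality involving $w(\nu)$ includes the assertion that $\Phi(\nu)$ is defined. For $\nu\in T$, each node of $T^{[\nu]}$ has at least $w(\nu)-k$ successors in $T$. By (2) and K\"onig's lemma, only finitely many nodes of $T$ have $w$ below any given bound.

Let $a\geq1$. A finite tree $P$ is \emph{(exactly) $a$-bushy} if each non-maximal node has at least (exactly) $a$ successors. It \emph{follows $\Phi$} if $\Phi(\nu)$ is defined and includes $\Suc_P(\nu)$ for each non-maximal $\nu\in P$; this is a computably enumerable property. A set $A\subseteq\omega^{<\omega}$ is \emph{$a$-large over} $\nu\in T$ if there is a finite $a$-bushy tree $P\subseteq T$ with root $\nu$ and $\max(P)\subseteq A$. Attaching $a$-bushy trees to the maximal nodes of an $a$-bushy tree gives an $a$-bushy tree. The following facts are also standard; compare \cite[Section 2]{KM}.

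\begin{lemma}\label{bushy}
Let $\nu\in T$ and $a\geq1$.
\begin{enumerate}
\item[(a)] If $A\cup A'$ is $2a$-large over $\nu$, then $A$ or $A'$ is $a$-large over $\nu$.
\item[(b)] If $w(\nu)\geq a+k$ and $A$ is not $a$-large over $\nu$, then there is an effective $S\subseteq T$ with root $\nu$ which is disjoint from $A$.
\item[(c)] If $P$ is $(a+k)$-bushy, has root $\nu$ and follows $\Phi$, then $\max(P)$ is $a$-large over $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), colour the nodes of a witnessing tree from the top down, by majority. For (b), let $S$ consist of those $\rho\in T^{[\nu]}$ such that $A$ is not $a$-large over any $\rho'$ with $\nu\unlhd\rho'\unlhd\rho$. Each node of $S$ has at least $a$ successors in $T$, and fewer than $a$ of them are outside $S$. So $S$ is effective via $\Phi$ and $k+a$. For (c), the tree $P\cap T$ is a witness.
\end{proof}

\begin{lemma}\label{dnc}
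For every order function $h$ there is an effective $S\subseteq T$ each of whose branches computes some $f\in\prod_{e<\omega}h(e)$ that is DNC relative to $X$.
\end{lemma}

\begin{proof}
Choose $\nu_0\in T$ such that $w(\nu_0)$ and $h(\len(\nu_0))$ are at least $k+2$. Let $\Psi(\nu)$ consist of the first $\min\{w(\nu),h(\len(\nu))\}$ members of $\Phi(\nu)$. Build $S$ from the root $\nu_0$ as follows. At a node $\nu$ of length $e$, keep the members of $\Psi(\nu)\cap T$, except for the one in position $\varphi^X_e(e)$ of $\Psi(\nu)$, if there is one. Then $S$ is effective via $\Psi$ and $k+1$. For $x\in\Lim(S)$ and $e\geq\len(\nu_0)$, let $f(e)$ be the position of $x\restriction(e+1)$ in $\Psi(x\restriction e)$. The finitely many remaining values can be chosen suitably in $\{0,1\}$.
\end{proof}

Let $\Gamma$ be a $\{0,1\}$-valued Turing functional. We present it as a computable monotone map $\sigma\mapsto\Gamma^\sigma$ from $\omega^{<\omega}$ to $2^{<\omega}$, with $\Gamma^x=\bigcup_n\Gamma^{x\restriction n}$. For $s\in2^{<\omega}$, let $[s]=\{y\in2^\omega:s\lhd y\}$.

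\begin{lemma}\label{functional}
There is an effective $S\subseteq T$ such that for every $x\in\Lim(S)$, if $\Gamma^x$ is total, then $\Gamma^x$ is computable or $x\leq_T\Gamma^x$.
\end{lemma}

\begin{proof}
For $n<\omega$ and $y\in2^\omega$, put
\[
C_n=\{\sigma:\len(\Gamma^\sigma)\geq n\},\qquad A_y=\{\sigma:y\notin[\Gamma^\sigma]\}.
\]

\smallskip\noindent
\underline{Case 1.} There are $\nu\in T$, $a\geq1$ and $n$ such that $w(\nu)\geq a+k$ and $C_n$ is not $a$-large over $\nu$. Then Lemma \ref{bushy}(b) gives $S$ on whose branches $\Gamma$ is not total.

\smallskip\noindent
\underline{Case 2.} Case 1 fails, and there are $\nu\in T$, $a\geq1$ and $y$ such that $w(\nu)\geq2a+3k$ and $A_y$ is not $a$-large over $\nu$. Lemma \ref{bushy}(b) gives $S$ such that $\Gamma^x=y$ whenever $x\in\Lim(S)$ and $\Gamma^x$ is total. We show that $y$ is computable. Given $n$, search for $i<2$ and an $(a+k)$-bushy tree with root $\nu$ which follows $\Phi$ and whose maximal nodes $\sigma$ all satisfy $\Gamma^\sigma(n)=i$. As Case 1 fails, $C_{n+1}$ is $2(a+k)$-large over $\nu$, so the search halts by Lemma \ref{bushy}(a). If $i\neq y(n)$, then $A_y$ would be $a$-large over $\nu$ by Lemma \ref{bushy}(c). Hence $i=y(n)$.

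\smallskip\noindent
\underline{Case 3.} Cases 1 and 2 fail. Then:
\begin{enumerate}
\item[$(*)$] if $\nu\in T$, $a\geq1$ and $w(\nu)\geq2a+3k$, then all the sets $C_n$ and $A_y$ are $a$-large over $\nu$.
\end{enumerate}
Call a clopen set $U\subseteq2^\omega$ \emph{$a$-large over $\nu$} if $\{\sigma:[\Gamma^\sigma]\subseteq U\}$ is.

\begin{claim}\label{colours}
Let $I\subseteq T$ be finite and non-empty, let $a\geq1$ and $M<\omega$, and suppose that $w(\tau)\geq2^{M+1}a+3k$ for all $\tau\in I$. Then there are $2^M$ pairwise disjoint clopen sets, each of which is $a$-large over every $\tau\in I$.
\end{claim}

\begin{proof}
The whole space is $2^Ma$-large over every node. So it is enough to prove the following: if $2\leq2b\leq2^Ma$ and the clopen set $Z$ is $2b$-large over every $\tau\in I$, then $Z$ can be partitioned into two clopen sets, both $b$-large over every $\tau\in I$.

Let $\LL_\tau$ and $\MM_\tau$ consist of the clopen subsets of $Z$ which are $2b$-large and $b$-large over $\tau$, respectively. We check the hypotheses of Lemma \ref{split}. Clause $(\alpha)$ is clear. By $(*)$, all the sets $C_n$ and $A_y$ are $2b$-large over every node of $T^{[\tau]}$.

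For $(\beta)$, let $E\subseteq Z$ be finite. Start with a $2b$-bushy tree witnessing that $Z$ is large over $\tau$. For each $y\in E$ in turn, attach witnesses for $A_y$ to all the maximal nodes. The union of the sets $[\Gamma^\sigma]$, over the maximal nodes $\sigma$ of the final tree, belongs to $\LL_\tau$ and misses $E$.

For $(\gamma)$, let $L\in\LL_\tau$, and suppose that $U$ depends only on the first $n$ coordinates. Attach witnesses for $C_n$ to the maximal nodes of a witness for $L$. For each new maximal node $\sigma$, the set $[\Gamma^\sigma]$ is contained in $L\cap U$ or in $L\setminus U$. Now use Lemma \ref{bushy}(a).
\end{proof}

We build $S$ in finite layers, looking two layers ahead. Put
\[
a_t=t+k+1,\qquad\theta(M,t)=2^{M+1}(a_t+2k)+3k.
\]
A \emph{$t$-plan} at $\rho$ is a pair $(P,J)$, where $P$ is a finite tree with root $\rho$ which follows $\Phi$, and $J$ is a front of $P$ disjoint from $\{\rho\}\cup\max(P)$, such that:
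\begin{enumerate}
\item[(P1)] each node strictly below $J$ has exactly $a_t+k$ successors in $P$;
\item[(P2)] each other non-maximal node has exactly $a_{t+1}+2k$ successors in $P$;
\item[(P3)] $w(\tau)\geq\theta(|J|,t+2)$ for all $\tau\in\max(P)$.
\end{enumerate}
A \emph{solution} of this plan consists of:
\begin{enumerate}
\item[(S1)] a tree $P'\subseteq P$ with root $\rho$, such that each $\nu\in P'\setminus\max(P)$ has exactly $k$ fewer successors in $P'$ than in $P$ (so $\max(P')\subseteq\max(P)$);
\item[(S2)] pairwise disjoint clopen sets $U_\xi\subseteq2^\omega$, for $\xi\in J$;
\item[(S3)] for each $\tau\in\max(P')$, an exactly $(a_{t+2}+2k)$-bushy finite tree $Q_\tau\neq\{\tau\}$ with root $\tau$ which follows $\Phi$, such that each $\sigma\in\max(Q_\tau)$ satisfies
\[
w(\sigma)\geq\theta(|\max(P)|,t+3)\quad\text{and}\quad[\Gamma^\sigma]\subseteq U_\xi,
\]
where $\xi$ is the member of $J$ below $\tau$.
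\end{enumerate}
The solutions of a plan are finite objects, and they can be computably enumerated, uniformly in the plan. Given a solution and $\xi\in J\cap P'$, let
\[
J_\xi=\{\tau\in\max(P'):\xi\lhd\tau\},\qquad P_\xi=(P')^{[\xi]}\cup\bigcup_{\tau\in J_\xi}Q_\tau.
\]
Then $(P_\xi,J_\xi)$ is a $(t+1)$-plan at $\xi$. Indeed, (P1) for it follows from (P2) and (S1), while (P2) and (P3) for it follow from (S3) and $|J_\xi|\leq|\max(P)|$.

\begin{claim}\label{solution}
There is a $0$-plan at some node of $T$, and every plan at a node of $T$ has a solution.
\end{claim}

\begin{proof}
Take $\rho_0\in T$ with $w(\rho_0)\geq a_1+3k$, and let $J$ consist of $a_0+k$ successors of $\rho_0$ in $T$. Continue above $J$ with exactly $(a_1+2k)$-bushy subtrees of $T$, up to a level high enough for (P3). This gives a $0$-plan.

Now let $(P,J)$ be a $t$-plan at a node of $T$. Each node of $P\cap T$ has at most $k$ successors in $P\setminus T$, so we can choose $P'\subseteq T$ as in (S1). By (P3), Claim \ref{colours} applies with $I=\max(P')$, $M=|J|$ and $a=a_{t+2}+2k$. It gives disjoint clopen sets $U_\xi$, $\xi\in J$, each $a$-large over every $\tau\in I$. For $\xi\in J$ and $\xi\lhd\tau\in I$, take a tree witnessing that $U_\xi$ is $a$-large over $\tau$. Every node of $T^{[\tau]}$ has at least $a$ successors in $T$. We can therefore extend this tree inside $T$ to a level high enough for (S3), and then prune it to an exactly $a$-bushy tree $Q_\tau$.
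\end{proof}

Fix a $0$-plan at $\rho_0\in T$, and call $\rho_0$ the \emph{marker} of rank $0$. We define a frame $\Psi$ by the following effective procedure. Whenever a marker of rank $t$ has received a $t$-plan $(P,J)$, we search for a solution. When the first one is found, we put $\Psi(\nu)=\Suc_{P'}(\nu)$ for every $\nu\in P'$ strictly below $J$, and we make each $\xi\in J\cap P'$ a marker of rank $t+1$, with the plan $(P_\xi,J_\xi)$. Markers of equal rank are incomparable, so $\Psi$ is well defined. For the nodes $\nu$ just mentioned, $\Psi(\nu)\subseteq\Phi(\nu)$ and $|\Psi(\nu)|=a_t>k$.

Let $S$ be the tree with root $\rho_0$ and $\Suc_S(\nu)=\Psi(\nu)\cap T$. By Claim \ref{solution}, the search halts at every marker which belongs to $T$. By induction on length, $\Psi(\nu)$ is therefore defined for every $\nu\in S$. It has $a_t$ elements, where $t$ is the rank of the last marker $\rho\unlhd\nu$, and at most $k$ of them lie outside $T$. Each branch of $S$ passes through markers of all ranks. Hence $S\in\B$, and $S$ is effective via $\Psi$ and $k$.

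Finally, let $x\in\Lim(S)$ be such that $\Gamma^x$ is total, and let $\rho_0\lhd\rho_1\lhd\cdots$ be the markers on $x$. Suppose that we have computed $\rho_t$ and its plan $(P,J)$. We can then compute the solution chosen for this plan. By construction $\rho_{t+1}\in J\cap P'$, and $\rho_{t+2}\in J_{\rho_{t+1}}\subseteq\max(P')$. In the same way, $\rho_{t+3}$ is a maximal node of $P_{\rho_{t+1}}$, and hence of $Q_{\rho_{t+2}}$. By (S3), $\Gamma^x\in U_{\rho_{t+1}}$. Since the sets $U_\xi$ are disjoint and clopen, $\Gamma^x$ computes $\rho_{t+1}$, and with it the next plan. This is uniform in $t$, so $x\leq_T\Gamma^x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{turing}]
The tree $T_0=\{\nu:\nu(i)\leq i\text{ for all }i<\len(\nu)\}$ is effective. Using Lemmas \ref{dnc} and \ref{functional}, choose effective trees $T_0\supseteq T_1\supseteq\cdots$ so that every order function and every functional is treated at some step. By compactness there is $x\in\bigcap_n\Lim(T_n)$. For every order function $h$, the real $x$ computes some $f_h\in\prod_{e<\omega}h(e)$ that is DNC relative to $X$. No $f_h$ is computable, so $x$ is not computable. By Lemma \ref{functional}, every non-computable set which is computable from $x$ computes $x$. Thus $x$ has minimal degree, and each $f_h$ has the same degree as $x$.
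\end{proof}

\begin{remark}
The range of Theorem \ref{turing} is the best possible for non-decreasing computable bounds. A DNC function bounded by a constant has PA degree \cite{Jockusch}, and no PA degree is minimal \cite{JS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} N. Alon and D. B. West, \emph{The Borsuk--Ulam theorem and bisection of necklaces}, Proc. Amer. Math. Soc. 98 (1986), 623--628.

\bibitem{Barany} I. B\'ar\'any, \emph{A short proof of Kneser's conjecture}, J. Combin. Theory Ser. A 25 (1978), 325--326.

\bibitem{GS} M. Golshani and S. Shelah, \emph{On slow minimal reals I}, Proc. Amer. Math. Soc. 151 (2023), no. 10; arXiv:2010.10812.

\bibitem{Groszek} M. J. Groszek, \emph{Combinatorics on ideals and forcing with trees}, J. Symbolic Logic 52 (1987), 582--593.

\bibitem{HR} C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. 16 (1965), 665--670.

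\bibitem{Jockusch} C. G. Jockusch, Jr., \emph{Degrees of functions with no fixed points}, in: Logic, Methodology and Philosophy of Science VIII, North-Holland, 1989, 191--201.

\bibitem{JS} C. G. Jockusch, Jr. and R. I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{KM} M. Khan and J. S. Miller, \emph{Forcing with bushy trees}, Bull. Symb. Log. 23 (2017), 160--180; arXiv:1503.08870.

\bibitem{KL} M. Kumabe and A. E. M. Lewis, \emph{A fixed-point-free minimal degree}, J. Lond. Math. Soc. (2) 80 (2009), 785--797.

\bibitem{Liu19} L. Liu, \emph{Which DNR can be minimal}, arXiv:1912.09053.

\bibitem{Liu26} L. Liu, \emph{Coding power of diagonally non computable functions}, arXiv:2612.10667.

\bibitem{Matousek} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Miller} A. W. Miller, \emph{Rational perfect set forcing}, in: Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc., 1984, 143--159.

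\bibitem{RS} A. Ros{\l}anowski and S. Shelah, \emph{Norms on possibilities I: forcing with trees and creatures}, Mem. Amer. Math. Soc. 141 (1999), no. 671.

\bibitem{Sacks} G. E. Sacks, \emph{Forcing with perfect closed sets}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 331--355.

\bibitem{Schilhan} J. Schilhan, \emph{Tree forcing and definable maximal independent sets in hypergraphs}, arXiv:2009.06445.

\end{thebibliography}

\end{document}
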